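\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Af{\mathbb{A}_f}
\def\Qbar{\overline{\mathbb{Q}}}
\def\Xcal{\mathcal{X}}
\def\Vcal{\mathcal{V}}
\def\Bcal{\mathcal{B}}
\def\Gscr{\mathscr{G}}
\def\ad{\mathrm{ad}}
\def\scn{\mathrm{sc}}
\def\GL{\mathrm{GL}}

\title[Non-minuscule Shimura varieties]{Non-existence of non-minuscule Shimura varieties in characteristic $p$}
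\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture of Langlands and Rapoport builds the reduction of a Shimura variety out of affine Deligne-Lusztig varieties for a minuscule coweight $\mu$. The local theory, and the global theory over function fields, work for every $\mu$. We show that the global theory over $\QQ$ does not. If $G$ is split at $p$ and the Langlands-Rapoport set of $(G,\mu)$ is the set of points of a Hecke tower of varieties, or of perfect varieties, over a finite field, then $\mu$ is minuscule. For groups that are quasi-split at $p$ we bound the Galois average of $\mu$. The results hold for all Dynkin types, all primes and all parahoric levels.
\end{abstract}
\maketitle

\section{Introduction}

We fix a prime $p$ and embeddings of $\Qbar$ into $\CC$ and into $\Qbar_p$. The second one defines a valuation $v$ on $\Qbar$ with $v(p)=1$, and inertia and decomposition groups $I\subset\Gamma_p\subset\Gamma=\Gal(\Qbar/\QQ)$. Put $k=\overline\FF_p$ and $L=W(k)[1/p]$, and write $\sigma$ for the $p$-Frobenius of both fields.

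A \emph{Hodge datum} $(G,\Xcal)$ consists of a connected reductive group $G$ over $\QQ$ and a $G(\RR)$-conjugacy class $\Xcal$ of homomorphisms $h\colon\Res_{\CC/\RR}\mathbb{G}_m\to G_\RR$ such that $h(\RR^\times)$ is central and $\Int h(i)$ is a Cartan involution of $G^\ad_\RR$. As usual, $\mu_h(z)=h_\CC(z,1)$. Shimura data (with compact factors allowed) are the Hodge data for which $\mu_h$ is minuscule, that is $\langle\alpha,\mu_h\rangle\le1$ for all roots $\alpha$.

We fix a Hodge datum such that $G_{\QQ_p}$ is quasi-split, and a Borel pair $T_0\subset B_0$ over $\QQ_p$. Let $\mu\in X_*(T_0)$ be the dominant conjugate of the $\mu_h$. For a cocharacter $\lambda$ of a torus over $\QQ_p$ we write $\bar\lambda$ for the average of its $\Gamma_p$-orbit. Let $\Gscr$ be the parahoric group scheme over $\ZZ_p$ of a facet in the apartment of the split part of $T_0$, and put $P=\Gscr(O_L)$. For $b\in G(L)$ we have the affine Deligne-Lusztig variety with points
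\[
 X(\mu,b)(k)=\{g\in G(L)/P\mid g^{-1}b\sigma(g)\in P\Adm(\mu)P\},
\]
where $\Adm(\mu)$ is the admissible set of \cite[\S3]{Rap}. Let $q=p^r$ be such that $\sigma^r$ preserves $\Adm(\mu)$. Then $X(\mu,b)(k)$ carries commuting actions of $\Phi=(b\sigma)^r$ and of the $\sigma$-centraliser $J_b(\QQ_p)$.

For a torus $T$ over $\QQ_p$ and $\lambda\in X_*(T)$, let $b_\lambda\in T(L)$ be an element that the Kottwitz homomorphism maps to the class of $\lambda$ in $X_*(T)_I$. It is unique up to $\sigma$-conjugation in $T(L)$, and its Newton point is $\bar\lambda$ \cite{Kot85,Kot97}. A \emph{special pair} $(T,h)$ consists of a maximal $\QQ$-torus $T\subset G$ and an $h\in\Xcal$ that factors through $T_\RR$. We then abbreviate $b_h=b_{\mu_h}$. Note that $T(\QQ)\subset J_{b_h}(\QQ_p)$.

A \emph{Hecke tower} is an $\FF_q$-scheme $S$ with a right action of $G(\Af^p)$ that has the following property. For every sufficiently small compact open $K\subset G(\Af^p)$ there is a closed subgroup $Z_K\subset K$, central in $G(\Af^p)$, such that the action makes $S$ a pro-\'etale $K/Z_K$-torsor over a scheme $S_K$, and $S_K$ is a separated $\FF_q$-scheme of finite type or the perfection of one. We write $\Fr$ for the action of $\sigma^r$ on $S(k)$. We call $S$ a \emph{model} of $(G,\Xcal)$ if for every special pair $(T,h)$ there is a map of sets $u\colon X(\mu,b_h)(k)\to S(k)$ with
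\begin{equation}\label{eq-model}
 u(\Phi x)=\Fr(u(x)),\qquad u(tx)=u(x)\cdot t^{-1}\quad\text{for all }t\in T(\QQ).
\end{equation}

\begin{remark}\label{rem-LR}
For a Shimura datum, the conjecture of Langlands and Rapoport \cite{LR}, \cite[\S9]{Rap} asserts that the special fibre $S$ of the Shimura variety satisfies
\[
 S(k)\cong\coprod_\varphi\ \varprojlim_K\ I_\varphi(\QQ)\backslash X(\mu,b_\varphi)(k)\times G(\Af^p)/K,
\]
compatibly with Frobenius and with $G(\Af^p)$. The definition of the right hand side makes sense for every Hodge datum. A special pair $(T,h)$ gives an index $\varphi$ with $b_\varphi=b_h$ and $T\subset I_\varphi$, and $x\mapsto[x,1]$ satisfies \eqref{eq-model}. Thus a Hecke tower with this set of points is a model. (For the opposite sign convention, replace $h$ by $h^{-1}$.) Being a model is a much weaker condition. The maps $u$ need not be injective, algebraic or jointly surjective, and nothing is required of the dimension or the singularities of $S_K$.
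\end{remark}

We say that a $\QQ$-simple factor of $G^\scn$ is \emph{of division type} if it has type $A_n$ with $n\ge2$ and is not the Weil restriction of the special unitary group of a hermitian space over a CM field. We prove the following.

\begin{theorem}\label{thm-main}
Assume that $(G,\Xcal)$ has a model, for some $\Gscr$ and some $q$.
\begin{enumerate}
\item If $G^\ad$ is split over $\QQ_p$, then $\mu$ is minuscule.
\item In general, $\langle\alpha,\bar\mu\rangle\le1$ for every root $\alpha$ that does not belong to a factor of division type. The remaining roots satisfy $\langle\alpha,\bar\mu\rangle\le2$.
\end{enumerate}
\end{theorem}

So a Hodge datum that is not a Shimura datum has no model at a set of primes of positive density. If $G$ is absolutely simple of type $G_2$, $F_4$ or $E_8$ and $\mu\neq0$, there is no model at any prime.

The local theory shows no sign of such a restriction. By \cite{Zhu,BS} and the finiteness theorem of Hamacher and Viehmann \cite{HV}, $X(\mu,b)$ is for every $\mu$ a scheme locally perfectly of finite type, with finitely many $J_b(\QQ_p)$-orbits of irreducible components. Moduli spaces of local shtukas exist for every $\mu$ as well \cite{SW}. Over function fields the same is true globally, and the points of the moduli spaces are described by the analogue of the Langlands-Rapoport formula \cite{AH}. This has led to the hope for global objects over $\QQ$ beyond the minuscule case, compare \cite{Sch}. One form of it is the conjecture, recorded in \cite{DHKZ}, that there is a ``big'' Igusa stack over all of $\mathrm{Bun}_G$. For a Shimura datum, the perfect special fibre is the fibre product of the perfect Igusa stack with the stack of local shtukas bounded by $\mu$. Theorem~\ref{thm-main} shows that for larger $\mu$ these fibre products cannot be towers of perfect varieties, provided that they contain the expected special points. It does not exclude the existence of a big Igusa stack as a v-stack.

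For Shimura data of abelian type, the conjecture of Langlands and Rapoport was proved up to a twist by Kisin \cite{Kis} at hyperspecial level, and by van Hoften \cite{vH} in many parahoric cases. Over $\CC$, Griffiths, Robles and Toledo \cite{GRT} showed that quotients of non-classical flag domains by infinite finitely generated discrete groups are not algebraic. Their result does not apply here, since we do not assume that $S$ lifts to characteristic $0$.

One should not expect to be able to replace $\bar\mu$ by $\mu$ in (2). In Section~\ref{sec-unitary} we consider unitary groups over fields in which $p$ is totally ramified. There we show that \emph{every} Hodge datum satisfying the bound $1$ inherits a model from any model of a suitable Shimura datum. Granting the usual conjecture for that Shimura datum, the bound is thus necessary and sufficient for these groups. We do not prove a converse in general, and we do not know whether the bound $2$ can be lowered to $1$ for all factors of division type.

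The main input is the theorem of Drinfeld and Kedlaya \cite{DK}, which refines an estimate of V.~Lafforgue \cite{Laf}: consecutive generic slopes of an irreducible $\ell$-adic local system differ by at most $1$. We deduce from it that a Frobenius eigenvalue which is separated from the others by a larger gap takes essentially finitely many values on any variety. On a model, the special points produce infinitely many. This bounds the values of \emph{simple} roots, which is not enough for the theorem (see Remark~\ref{rem-E8}). To reach the highest root, we apply the argument to the fixed locus of a Hecke involution, chosen so that the highest root of $G$ is a simple root of its centraliser.

\section{Some properties of special pairs}\label{sec-special}

The three lemmas of this section are well known for Shimura data. We give proofs in order to show that $\mu$ need not be minuscule. Recall that multiplication by $g\in G(L)$ identifies $X(\mu,b)(k)$ with $X(\mu,gb\sigma(g)^{-1})(k)$, compatibly with $\Phi$. In particular, condition \eqref{eq-model} does not depend on the choice of $b_h$.

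\begin{lemma}\label{lem-nonempty}
Let $T\subset G_{\QQ_p}$ be a maximal torus and let $\lambda\in X_*(T)$ be conjugate to $\mu$. Then $X(\mu,b_\lambda)\ne\emptyset$.
\end{lemma}
\begin{proof}
By \cite[Thm.~A]{He}, $X(\mu,b)$ is non-empty if $b$ and $\mu$ have the same class in $\pi_1(G)_{\Gamma_p}$ and the dominant Newton point of $b$ is $\le\bar\mu$. The first condition is clear for $b_\lambda$. To check the second, identify $X_*(T)$ with $X_*(T_0)$ by means of a Borel subgroup over $\Qbar_p$ for which $\bar\lambda$ is dominant. For $\tau\in\Gamma_p$, the cocharacter $\tau\lambda$ of $T$ is then a Weyl conjugate of the dominant cocharacter $\tau\mu$ of $T_0$. Hence $\tau\lambda\le\tau\mu$, and averaging gives $\bar\lambda\le\bar\mu$.
\end{proof}

The next lemma is the group theoretic form of the Shimura-Taniyama formula.

\begin{lemma}\label{lem-Weil}
Let $(T,h)$ be a special pair, let $x\in X(\mu,b_h)(k)$, and let $K\subset G(\Af^p)$ be a compact open subgroup. There are $n\ge1$ and $\pi\in T(\QQ)\cap K$ such that $\Phi^nx=\pi x$ and
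\[
 v(\chi(\pi))=rn\,\langle\chi,\bar\mu_h\rangle\qquad\text{for all }\chi\in X^*(T).
\]
\end{lemma}
\begin{proof}
By \cite[\S4.3]{Kot85} we may assume, after a $\sigma$-conjugation in $T(L)$, that $(b_h\sigma)^s=(s\bar\mu_h)(p)\,\sigma^s$ for all sufficiently divisible $s$. Every $k$-point of the affine flag variety is defined over a finite field. So we can choose such an $s$ with $r\mid s$ and $\sigma^s(x)=x$. Then $\Phi^{s/r}x=tx$ with $t=(s\bar\mu_h)(p)\in T(\QQ_p)$.

The stabiliser $U_p$ of $x$ in $T(\QQ_p)$ is compact and open. Let $U^p=K\cap T(\Af^p)$. The group $T(\Af)/T(\QQ)U_pU^p$ is finite, so $t^N\in\pi U_pU^p$ for some $N\ge1$ and $\pi\in T(\QQ)$. Away from $p$ this says that $\pi\in K$, and at $p$ it says that $\pi\in t^NU_p$. As characters have valuation $0$ on $U_p$, the lemma holds with $n=sN/r$.
\end{proof}

A maximal torus of a reductive group is called elliptic if it is anisotropic modulo the centre. Such tori exist over every $p$-adic field \cite[Thm.~6.21]{PR}. For a Hodge datum, every maximal $\RR$-torus through which some $h$ factors is elliptic, because it is fixed pointwise by a Cartan involution of the adjoint group. Complex conjugation then acts by $-1$ on its roots and coroots.

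The following argument goes back to \cite[Lemma~5.12]{LR}, see also \cite[\S1.2]{KMS}.

\begin{lemma}\label{lem-global}
Let $(H,\Xcal_H)$ be a Hodge datum and $h_0\in\Xcal_H$. Let $T_p\subset H_{\QQ_p}$ be a maximal torus, let $\lambda\in X_*(T_p)$ be in the geometric $H$-conjugacy class of $\mu_{h_0}$, and let $p'\ne p$ be a prime. Then $(H,\Xcal_H)$ has a special pair $(T,h)$ such that $(T_{\QQ_p},\mu_h)$ is $H(\QQ_p)$-conjugate to $(T_p,\lambda)$ and $T_{\QQ_{p'}}$ is elliptic.
\end{lemma}
\begin{proof}
By weak approximation for maximal tori \cite[\S7.1]{PR}, a maximal $\QQ$-torus can be prescribed up to local conjugacy at finitely many places. After conjugating $h_0$ and $(T_p,\lambda)$, we thus have a maximal $\QQ$-torus $T'$ that is elliptic at $p'$, equals $T_p$ over $\QQ_p$ and contains the image of $h_0$ over $\RR$. Let $\tilde T$ be its inverse image in $H^\scn$.

We have $\mu_{h_0}=w\lambda$ for an element $w$ of the Weyl group of $T'$. Let $\dot w\in H^\scn(\CC)$ represent $w$, and let $c$ be complex conjugation. As $T'_\RR$ is elliptic, $c$ acts trivially on the Weyl group. Hence $\dot w^{-1}c(\dot w)$ lies in $\tilde T(\CC)$. It defines a class $a_\infty\in H^1(\RR,\tilde T)$ that becomes trivial in $H^1(\RR,H^\scn)$.

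Tate-Nakayama duality gives an exact sequence
\[
 H^1(\QQ,\tilde T)\to\bigoplus_{l\le\infty} H^1(\QQ_l,\tilde T)\to(X_*(\tilde T)_\Gamma)_{\rm tors},
\]
see \cite[\S2]{Kot86}. Since $\tilde T$ is anisotropic at $p'$, the summand at $p'$ is the whole group of coinvariants $X_*(\tilde T)_{\Gamma_{p'}}$, and it surjects onto the last term. So there is a class $a\in H^1(\QQ,\tilde T)$ that is trivial at $p$ and equals $a_\infty$ at $\infty$. The map $H^1(\QQ,H^\scn)\to H^1(\RR,H^\scn)$ is injective by the Hasse principle \cite[Thm.~6.6]{PR}. Therefore $a$ is represented by $\tau\mapsto g^{-1}\tau(g)$ for some $g\in H^\scn(\Qbar)$.

The torus $T=gT'g^{-1}$ and the isomorphism $\Int g\colon T'\to T$ are defined over $\QQ$. In particular, $T$ is elliptic at $p'$. The two local conditions on $a$ mean that
\[
 g\in g_p\,\tilde T(\Qbar_p)\quad\text{and}\quad g\in g_\infty\dot w\,\tilde T(\CC)
\]
for some $g_p\in H^\scn(\QQ_p)$ and $g_\infty\in H^\scn(\RR)$. Then $h=\Int g_\infty\circ h_0$ lies in $\Xcal_H$ and factors through $T_\RR$, and $\mu_h=\Int g\circ\lambda=\Int g_p\circ\lambda$.
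\end{proof}

\section{Finiteness properties of Frobenius eigenvalues}\label{sec-slopes}

We fix a prime $\ell\ne p$ and an embedding $\Qbar\subset\Qbar_\ell$. Let $Y$ be a scheme of finite type over $\FF_p$ and let $\Vcal$ be a lisse $\Qbar_\ell$-sheaf on $Y$. For a closed point $y$, let $\deg y$ be its degree over $\FF_p$. If the eigenvalues $e_i$ of the geometric Frobenius at $y$ lie in $\Qbar$, the numbers $v(e_i)/\deg y$ are called the slopes of $\Vcal$ at $y$. We use the following known results.

\begin{proposition}\label{prop-DK}
Assume that $Y$ is smooth and irreducible and that $\Vcal$ is irreducible.
\begin{enumerate}
\item If the Frobenius eigenvalues lie in $\Qbar$ at one closed point, then they do so at all closed points.
\item In this case there is a dense open subset of $Y$ on which the slopes are constant, and there any two consecutive slopes differ by at most $1$.
\item If $\Vcal$ has rank one, then a positive tensor power of $\Vcal$ is a pullback from $\operatorname{Spec}\FF_p$.
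\end{enumerate}
\end{proposition}

Here (1) holds because, by the work of L.~Lafforgue, a constant twist of $\Vcal$ has algebraic eigenvalues everywhere, see \cite[\S1.3.1]{DK}. Assertion (2) is \cite[Thm.~1.3.3]{DK}, where the openness of the locus of generic slopes is due to Kedlaya \cite{Ked}, see \cite[Rem.~1.3.5]{DK}. Assertion (3) is \cite[Prop.~1.3.4]{Del}.

We return to arbitrary $Y$ and $\Vcal$. Call a closed point $y$ \emph{steep} if the Frobenius eigenvalues at $y$, counted with multiplicity, lie in $\Qbar$ and can be numbered so that
\[
 v(e_1)>v(e_i)+\deg y\qquad\text{for all }i>1.
\]
For a steep point we put
\[
 \beta(y)=e_1^{1/\deg y}\in\Qbar^\times\otimes_\ZZ\QQ.
\]
Both notions can be computed from the Frobenius over any finite extension of the residue field of $y$, with $\deg y$ replaced by the degree of that field over $\FF_p$. The valuation $v$ and the action of $\Gamma$ extend to $\Qbar^\times\otimes\QQ$, and all stabilisers in $\Gamma$ are open.

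\begin{proposition}\label{prop-finite}
The function $\beta$ takes only finitely many values on the set of steep points of $Y$.
\end{proposition}
\begin{proof}
Suppose not. As $Y$ is Noetherian, we may replace it by a minimal reduced closed subscheme on which $\beta$ takes infinitely many values. Then $Y$ is irreducible, and $\beta$ takes infinitely many values on every dense open subset. So we may assume that $Y$ is smooth.

Since $Y$ contains a steep point, Proposition~\ref{prop-DK}(1) and (2) apply to all irreducible constituents of $\Vcal$. After shrinking $Y$, each constituent has constant slopes with gaps at most $1$. There is still a steep point. Hence the largest slope of $\Vcal$ has multiplicity one and exceeds all others by more than $1$. The constituent in which it occurs must then have rank one, and at every point $e_1$ is the eigenvalue on this constituent. By Proposition~\ref{prop-DK}(3), $\beta$ is constant. This is a contradiction.
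\end{proof}

\section{Fixed points of Hecke involutions}\label{sec-fixed}

In this section we fix an element $\gamma\in G(\QQ)$ with $\gamma^2=1$, possibly $\gamma=1$. Let $H$ be the identity component of its centraliser. It is a reductive subgroup of maximal rank. The element $\gamma$ is central in $H$ and thus lies in every maximal torus of $H$.

\begin{lemma}\label{lem-sheaf}
Let $S$ be a Hecke tower and let $V$ be an algebraic representation of $H^\ad$ over $\Qbar$. There are a compact open subgroup $K\subset G(\Af^p)$, a scheme $Y$ of finite type over $\FF_q$ and a lisse $\Qbar_\ell$-sheaf $\Vcal$ on $Y$ with the following property. Suppose that $s\in S(k)$, $n\ge1$ and $\pi\in H(\QQ)\cap K$ satisfy
\[
 s\gamma=s,\qquad\Fr^n(s)=s\pi^{-1}.
\]
Then there is a point of $Y(\FF_{q^n})$ at which the geometric Frobenius over $\FF_{q^n}$ has the same characteristic polynomial as $\pi$ acting on $V$.
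\end{lemma}
\begin{proof}
Let $N$ be the centraliser of $\gamma$ in $G^\ad$. Its identity component is $N^\circ=H/Z(G)$. We choose $K$ so small that $S_K$ is defined and that the image of $K$ in $G^\ad(\QQ_\ell)$ meets $N(\QQ_\ell)$ only inside $N^\circ(\QQ_\ell)$. Replacing $K$ by $K\cap\gamma K\gamma^{-1}$, we may assume that $\gamma$ normalises $K$. Then $\gamma$ acts on $S_K$. Put
\[
 K'=\{a\in K\mid a\gamma a^{-1}\gamma^{-1}\in Z_K\}.
\]
By the choice of $K$ we have a continuous homomorphism
\begin{equation}\label{eq-rep}
 K'/Z_K\to N^\circ(\QQ_\ell)\to H^\ad(\QQ_\ell)\to\GL(V\otimes\Qbar_\ell).
\end{equation}

Let $Y'$ be a connected component of the reduced closed subscheme of $\gamma$-fixed points in $S_K$. Then $\gamma$ acts on the pro-finite \'etale cover $S|_{Y'}$ by an automorphism over $Y'$. Its fixed points in a geometric fibre form a closed subset that is stable under the fundamental group of $Y'$, so they define a pro-finite \'etale subcover $\tilde Y'\subset S|_{Y'}$. If a geometric point $s$ is fixed by $\gamma$ and $a\in K$, then $sa$ is fixed by $\gamma$ if and only if $a\gamma a^{-1}\gamma^{-1}\in K$ fixes $s$, that is if and only if $a\in K'$. Thus $\tilde Y'$ is either empty or a $K'/Z_K$-torsor over $Y'$.

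Let $Y$ be the union of those $Y'$ for which $\tilde Y'$ is non-empty, and let $\Vcal$ be the sheaf associated with these torsors via \eqref{eq-rep}. If $S_K$ is a perfection, we replace $Y$ by a scheme of finite type with perfection $Y$. This changes neither the points over finite fields nor the \'etale site.

For $s,n,\pi$ as in the statement, the image $y$ of $s$ lies in $Y(\FF_{q^n})$, and $\pi\in K'$. The stalk at $y$ consists of the classes $[s,\xi]$ with $\xi\in V\otimes\Qbar_\ell$. The arithmetic Frobenius maps $[s,\xi]$ to $[s\pi^{-1},\xi]=[s,\pi^{-1}\xi]$. So the geometric Frobenius acts by $\pi$.
\end{proof}

Now assume that some $h_0\in\Xcal$ factors through $H_\RR$, and let $\Xcal_H$ be its $H(\RR)$-conjugacy class. The real form of $H/Z(G)$ obtained by twisting with $h_0(i)$ is a closed subgroup of the compact form of $G^\ad$. Hence $(H,\Xcal_H)$ is again a Hodge datum.

\begin{proposition}\label{prop-gap}
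Assume that $(G,\Xcal)$ has a model $S$. Let $T_p\subset H_{\QQ_p}$ be a maximal torus and let $\lambda\in X_*(T_p)$ be in the geometric $H$-conjugacy class of $\mu_{h_0}$. Assume that $\gamma$ has a fixed point on $X(\mu,b_\lambda)(k)$. Let $\Delta_H$ be a basis of the roots of $T_p$ in $H$ for which $\bar\lambda$ is dominant. Then $\langle\alpha,\bar\lambda\rangle\le1$ for all $\alpha\in\Delta_H$.
\end{proposition}
\begin{proof}
Suppose that $\langle\alpha,\bar\lambda\rangle>1$ for some $\alpha\in\Delta_H$. Let $\chi$ be a positive multiple of the corresponding fundamental weight that lies in the root lattice of $H$. Let $V$ be the irreducible representation of $H^\ad$ of highest weight $\chi$. It is defined over $\Qbar$. The weight $\chi$ has multiplicity one. As $\chi$ vanishes on all simple coroots other than $\alpha^\vee$, every other weight $\chi'$ of $V$ satisfies $\chi'\le\chi-\alpha$. Hence
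\begin{equation}\label{eq-gap}
 \langle\chi,\bar\lambda\rangle>\langle\chi',\bar\lambda\rangle+1.
\end{equation}

Let $K$, $Y$ and $\Vcal$ be as in Lemma~\ref{lem-sheaf}. By Proposition~\ref{prop-finite}, the values of $\beta$ on the steep points of $Y$ form a finite set $\Bcal$. Choose a finite Galois extension $M$ of $\QQ$ such that $H_M$ is split and $\Gal(\Qbar/M)$ fixes every element of $\Bcal$. Choose a prime $p'\ne p$ that splits completely in $M$, and let $(T,h)$ be a special pair as in Lemma~\ref{lem-global}. It is also a special pair of $(G,\Xcal)$. Since $H(\QQ_p)$ commutes with $\gamma$ and with $\sigma$, conjugation by this group preserves our assumptions on $(T_p,\lambda)$. So we may assume that $(T_{\QQ_p},\mu_h)=(T_p,\lambda)$.

Let $x\in X(\mu,b_h)(k)$ be fixed by $\gamma$, and let $n$ and $\pi$ be as in Lemma~\ref{lem-Weil}. Both $\gamma$ and $\pi$ lie in $T(\QQ)$. By \eqref{eq-model}, the point $s=u(x)$ therefore satisfies $s\gamma=s$ and $\Fr^n(s)=s\pi^{-1}$. Lemma~\ref{lem-sheaf} yields a point of $Y(\FF_{p^{rn}})$ whose Frobenius eigenvalues are the values at $\pi$ of the weights of $V$. By Lemma~\ref{lem-Weil} and \eqref{eq-gap} this point is steep, and
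\[
 \beta_0=\chi(\pi)^{1/rn}\in\Bcal.
\]

Let $\Gamma_{p'}\subset\Gamma$ be a decomposition group at $p'$. It is contained in $\Gal(\Qbar/M)$. So it fixes $\beta_0$, and it acts on $X^*(T)$ through the Weyl group of $H$. As $T$ is elliptic at $p'$, no non-zero element of the root lattice of $H$ is fixed by $\Gamma_{p'}$. Hence there is a $\tau\in\Gamma_{p'}$ such that $\tau\chi$ is a weight of $V$ different from $\chi$. Since $\pi$ is rational, $\tau(\chi(\pi))=(\tau\chi)(\pi)$. We obtain
\[
 v(\tau\beta_0)=\langle\tau\chi,\bar\lambda\rangle<\langle\chi,\bar\lambda\rangle=v(\beta_0),
\]
which contradicts $\tau\beta_0=\beta_0$.
\end{proof}

\section{The highest root}\label{sec-proof}

We now construct the involutions to which Proposition~\ref{prop-gap} will be applied. Let $G_1$ be a $\QQ$-simple factor of $G^\scn$. For a Borel pair $T\subset B$ of $G$ over an algebraically closed field of characteristic $0$ we put
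\[
 \gamma(T,B)=\prod_\theta\theta^\vee(-1)\in G_1,
\]
where $\theta$ runs through the highest roots of the irreducible components of the root system of $G_1$. These elements form a conjugacy class $C\subset G_1$, which is defined over $\QQ$.

Recall that a highest root $\theta$ satisfies $\langle\alpha,\theta^\vee\rangle\in\{0,\pm1\}$ for all roots $\alpha\ne\pm\theta$. So among the roots in the component of $\theta$, those that are trivial on $\gamma(T,B)$ are $\pm\theta$ and the roots orthogonal to $\theta$. In particular,
\begin{equation}\label{eq-A1}
 \{\pm\theta\}\text{ is a component of the root system of the centraliser of }\gamma(T,B).
\end{equation}
The centraliser of $\gamma(T,B)$ in $G^\scn$ is connected by Steinberg's theorem.

\begin{lemma}\label{lem-involution}
Assume that $G_1$ is not of division type. Let $\gamma_\infty\in C(\RR)$ and $\gamma_p\in C(\QQ_p)$. Then there is a $\gamma\in C(\QQ)$ that is $G_1(\RR)$-conjugate to $\gamma_\infty$ and $G_1(\QQ_p)$-conjugate to $\gamma_p$.
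\end{lemma}
\begin{proof}
Write $G_1=\Res_{F/\QQ}G'$ with $G'$ absolutely almost simple, and $C=\Res_{F/\QQ}C'$. The field $F$ is totally real, since $G_{1,\RR}$ has an anisotropic maximal torus. Let $\Sigma$ be the set of places of $F$ above $p$ and $\infty$. We are given a $G'(F_w)$-orbit in $C'(F_w)$ for each $w\in\Sigma$, and have to find an $F$-point lying in all of them.

In type $A_1$ the class $C'$ is a single point. If $G'$ is the special unitary group of a hermitian space $W$ over $E$, then passing to the $(-1)$-eigenspace identifies $C'$ with the variety of non-degenerate planes in $W$. This is open in the Weil restriction from $E$ to $F$ of a Grassmannian, and so satisfies weak approximation. As the given orbits are open, the claim follows.

It remains to treat the case that $G'$ is not of type $A$. Then $\theta$ is a multiple of a fundamental weight, so the roots orthogonal to $\theta$ span a hyperplane. Thus the geometric stabilisers of $G'$ on $C'$ are connected and semisimple. By a theorem of Borovoi \cite[\S7]{Bor}, a homogeneous space with such stabilisers under a simply connected group over a number field has a rational point as soon as it has points at all real places. So there is a point in $C'(F)$. Let $H'$ be its stabiliser.

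The given orbits correspond to classes in the kernels of $H^1(F_w,H')\to H^1(F_w,G')$. Since $H'$ is connected and semisimple, the map $H^1(F,H')\to\prod_{w\in\Sigma}H^1(F_w,H')$ is surjective \cite[Thm.~1.7]{BH}. Choose a global class with the given localisations. Its image in $H^1(F,G')$ is trivial at all real places, hence trivial by the Hasse principle. It therefore comes from a point of $C'(F)$, and this point lies in the given orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
As $\bar\mu$ is dominant, it suffices to bound $\langle\theta,\bar\mu\rangle$ for the highest root $\theta$ of each irreducible component of the root system. Let $G_1$ be the factor to which $\theta$ belongs.

Assume first that $G_1$ is not of division type. Choose $h_0\in\Xcal$, a maximal torus $T_\infty\subset G_\RR$ through which it factors, and a Borel subgroup $B_\infty\supset T_\infty$ over $\CC$ for which $\mu_{h_0}$ is dominant. The element $\gamma_\infty=\gamma(T_\infty,B_\infty)$ is real, because complex conjugation acts by $-1$ on the coroots. The element $\gamma_p=\gamma(T_0,B_0)$ lies in $C(\QQ_p)$, because $T_0$ and $B_0$ are defined over $\QQ_p$. Let $\gamma$ be as in Lemma~\ref{lem-involution}. We use the same letter for its image in $G(\QQ)$, and let $H\subset G$ be its connected centraliser.

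After conjugating $(h_0,T_\infty,B_\infty)$ by an element of $G_1(\RR)$ we have $\gamma=\gamma(T_\infty,B_\infty)$. In particular, $h_0$ factors through $H_\RR$. Let $g\in G_1(\QQ_p)$ with $\gamma=g\gamma_pg^{-1}$, and let $(T_p,B_p,\lambda)$ be the conjugate of $(T_0,B_0,\mu)$ by $g$. We check the hypotheses of Proposition~\ref{prop-gap}.

Over an algebraically closed field, any two Borel pairs with $\gamma(T,B)=\gamma$ are conjugate under the centraliser of $\gamma$ in $G^\scn$. This group is connected and hence maps into $H$. There is such a Borel pair over $\Qbar$, and we compare it with $(T_\infty,B_\infty)$ and with $(T_p,B_p)$. Since $\mu_{h_0}$ and $\lambda$ are the dominant representatives of the same $G$-conjugacy class, it follows that they lie in the same $H$-conjugacy class.

The element $b_\mu\in T_0(L)$ represents a translation in $\Adm(\mu)$, so the base point of $G(L)/P$ lies in $X(\mu,b_\mu)$. Let $\tilde T_0$ be the inverse image of $T_0$ in $G^\scn$. The group $X_*(\tilde T_0)_I$ is torsion free, as $I$ permutes the simple coroots. Hence the element $\gamma_p\in\tilde T_0(\QQ_p)$, which has finite order, lies in the kernel of the Kottwitz homomorphism. Its image in $T_0(L)$ thus lies in the parahoric subgroup of $T_0(L)$, which is contained in $P$. So $\gamma_p$ fixes the base point, and $\gamma$ fixes the point $gP$ of $X(\mu,b_\lambda)$, where $b_\lambda=gb_\mu g^{-1}$.

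We can therefore apply Proposition~\ref{prop-gap} with the basis defined by $B_p\cap H$. By \eqref{eq-A1} this basis contains the conjugate of $\theta$ by $g$. We conclude that $\langle\theta,\bar\mu\rangle\le1$.

Now assume that $G_1$ is of division type. Here we use Proposition~\ref{prop-gap} with $\gamma=1$, in which case a fixed point exists by Lemma~\ref{lem-nonempty}. Let $\Delta$ be the set of simple roots of $(T_0,B_0)$, let $J\subset\Delta$ be a $\Gamma_p$-stable subset, and let $M_J\subset G_{\QQ_p}$ be the standard Levi subgroup, with Weyl group $W_J$. Choose an elliptic maximal torus $T_p$ of $M_J$ and an element $m\in M_J(\Qbar_p)$ with $T_p=mT_0m^{-1}$. Put $\lambda=\Int m\circ\mu$. Then $\bar\lambda$ is central in $M_J$, and it has the same image as $\bar\mu$ in the abelianisation of $M_J$. Hence $\bar\lambda$ equals the $W_J$-average $\nu_J$ of $\bar\mu$. This is dominant for $B_0$, and thus for $mB_0m^{-1}$. We obtain
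\begin{equation}\label{eq-Levi}
 \langle\alpha,\nu_J\rangle\le1\qquad\text{for all }\alpha\in\Delta.
\end{equation}

The component of $\theta$ has type $A_{n-1}$ with $n\ge3$. Let $\alpha_1,\dots,\alpha_{n-1}$ be its simple roots in the usual order. Write the projection of $\bar\mu$ to this component as $(a_1\ge\dots\ge a_n)$ with $\sum a_i=0$, so that $\langle\theta,\bar\mu\rangle=a_1-a_n$. We take $J=\Delta\setminus\Gamma_p\alpha_1$.

If $\alpha_{n-1}\in\Gamma_p\alpha_1$, then $a_n=-a_1$, and $\nu_J$ projects to $(a_1,0,\dots,0,-a_1)$. By \eqref{eq-Levi} we have $a_1\le1$, and so $\langle\theta,\bar\mu\rangle\le2$.

Otherwise $\nu_J$ projects to $(a_1,-\frac{a_1}{n-1},\dots,-\frac{a_1}{n-1})$, and \eqref{eq-Levi} gives $a_1\le1-\frac1n$. The same argument with $\alpha_{n-1}$ in place of $\alpha_1$ gives $-a_n\le1-\frac1n$. So in this case $\langle\theta,\bar\mu\rangle<2$.

This proves (2). If $G^\ad$ is split over $\QQ_p$, then $\Gamma_p$ acts trivially on the roots. So $\langle\theta,\mu\rangle=\langle\theta,\bar\mu\rangle$ is an integer, and we have shown that it is less than $2$ for every component. This proves (1).
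\end{proof}

\begin{remark}\label{rem-E8}
The case $\gamma=1$ of Proposition~\ref{prop-gap} would not suffice. Let $G$ be of type $E_8$ and $\mu=\theta^\vee$. No average of Weyl conjugates of $\mu$ is longer than a coroot. On the other hand, a dominant $\nu$ with $\langle\alpha,\nu\rangle>1$ for a simple root $\alpha$ is longer than some fundamental coweight, and hence longer than a coroot. So the simple roots of $G$ give no obstruction for this $\mu$.
\end{remark}

\begin{remark}
For factors that are not of division type, the proof uses only special pairs for which $b_h$ is $\sigma$-conjugate to $b_\mu$, and only one point of each of their affine Deligne-Lusztig varieties. Thus if the bound fails for such a factor, already the $\mu$-ordinary part of the Langlands-Rapoport set admits no equivariant map to a Hecke tower.
\end{remark}

\section{Unitary groups}\label{sec-unitary}

Let $F$ be a totally real field of degree $d$ in which $p$ is totally ramified. Let $E/F$ be a CM extension in which the place above $p$ splits. Let $W$ be a hermitian space of dimension $n$ over $E$, and let $(G,\Xcal)$ be a Hodge datum with $G=\Res_{F/\QQ}\mathrm{U}(W)$.

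Fix a place $w$ of $E$ above $p$. The embeddings $E\to\Qbar$ that induce $w$ form a CM type $\Psi$, on which $I$ acts transitively. We have $G_{\QQ_p}=\Res_{E_w/\QQ_p}\GL_n$, and $\mu$ is a tuple $(\mu_\varphi)_{\varphi\in\Psi}$ of dominant elements of $\ZZ^n$. Its class in $X_*(T_0)_I=\ZZ^n$ is $\mu_\Sigma=\sum_\varphi\mu_\varphi$. The set $\Adm(\mu)$ depends only on $\mu_\Sigma$, and the bound $1$ in Theorem~\ref{thm-main}(2) reads
\begin{equation}\label{eq-degree}
 (\mu_\Sigma)_1-(\mu_\Sigma)_n\le d.
\end{equation}

\begin{proposition}\label{prop-unitary}
If \eqref{eq-degree} fails, then $(G,\Xcal)$ has no model. If it holds, then there are a Shimura datum $(G',\Xcal')$ and an isomorphism $G'_{\Af}\cong G_{\Af}$ such that every model of $(G',\Xcal')$ is a model of $(G,\Xcal)$.
\end{proposition}
\begin{proof}
The first assertion is a special case of Theorem~\ref{thm-main}. Assume \eqref{eq-degree}. Then we can write $\mu_\Sigma=\sum_{\varphi\in\Psi}\mu'_\varphi$ with all $\mu'_\varphi$ dominant and minuscule (possibly central).

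An element $h\in\Xcal$ decomposes $W\otimes_{E,\varphi}\CC$ into orthogonal subspaces on which $h(z)$ acts by $(z/\bar z)^m$, where $m$ runs through the entries of $\mu_\varphi$. The condition on $h(i)$ means that there is a sign $\epsilon_\varphi$ such that the form is definite of sign $\epsilon_\varphi(-1)^m$ on each of these subspaces. The class $\Xcal$ is determined by the $\mu_\varphi$ and the $\epsilon_\varphi$. The discriminant of $W$ has sign $\epsilon_\varphi^n(-1)^{|\mu_\varphi|}$ at $\varphi$, where $|\cdot|$ is the sum of the entries. The product of these signs does not change if we replace $\mu$ by $\mu'$. By Landherr's classification of hermitian forms there is therefore a hermitian space $W'$ with $W'\otimes\Af\cong W\otimes\Af$ whose signatures are those prescribed by the $\mu'_\varphi$ and $\epsilon_\varphi$. We fix such an isometry. Let $G'=\Res_{F/\QQ}\mathrm{U}(W')$, and let $\Xcal'$ be the class determined by the $\mu'_\varphi$ and $\epsilon_\varphi$. Then $(G',\Xcal')$ is a Shimura datum and $\Adm(\mu')=\Adm(\mu)$.

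Let $(T,h)$ be a special pair of $(G,\Xcal)$. As $T(\RR)$ is compact, $T$ is the torus $\{t\bar t=1\}$ of an $E$-algebra $A$ of degree $n$ that is a product of CM fields. We may identify $W$ with $A$, equipped with the form $\tr_{A/E}(ax\bar y)$ for some $a=\bar a\in A^\times$. Let $\Psi_A$ be the set of homomorphisms $A\to\Qbar$ that extend an element of $\Psi$. Then $\mu_h$ is a tuple $m=(m_\psi)\in\ZZ^{\Psi_A}=X_*(T)$, and $\psi(a)$ has sign $\epsilon_\varphi(-1)^{m_\psi}$ for $\psi$ above $\varphi$.

We use elements of $I$ to identify all fibres of $\Psi_A\to\Psi$ with one of them, which we number from $1$ to $n$. Then $m$ becomes a tuple $(m_\varphi)_{\varphi\in\Psi}$ of permutations of the $\mu_\varphi$. Their sum is a weight of the irreducible representation of $\GL_n$ of highest weight $\mu_\Sigma$. This representation occurs in the tensor product of the minuscule representations of highest weights $\mu'_\varphi$. Hence $\sum m_\varphi=\sum m'_\varphi$ for suitable permutations $m'_\varphi$ of the $\mu'_\varphi$. We obtain an element $m'\in X_*(T)$ with the same class in $X_*(T)_I$ as $m$.

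In particular, the entries of $m$ and of $m'$ have the same sum over the embeddings of each field factor of $A$. By class field theory there is thus an $a'=\bar a'\in A^\times$ such that $a'/a$ is a norm from $(A\otimes\Af)^\times$ and $\psi(a')$ has sign $\epsilon_\varphi(-1)^{m'_\psi}$ for all $\psi$. The space $A$ with the form $\tr_{A/E}(a'x\bar y)$ is isometric to $W'$ everywhere locally, and so globally. This gives an embedding $j'\colon T\to G'$ and a special pair $(j'(T),h')$ of $(G',\Xcal')$ with $\mu_{h'}=j'\circ m'$. We may take $b_{h'}=j'(b_h)$.

By the choice of $a'$ there is an $A$-linear isometry $W\otimes\Af\cong W'\otimes\Af$. Comparing it with the isometry fixed above, we find $g=(g_p,g^p)\in G(\Af)$ with $j'(t)=gtg^{-1}$ for all $t$. If $u'$ satisfies \eqref{eq-model} for $(j'(T),h')$, then $u(x)=u'(g_px)\cdot g^p$ satisfies \eqref{eq-model} for $(T,h)$.
\end{proof}

\end{document}
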